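# A short proof of the Fouli–Huneke criterion for systems of parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fouli and Huneke characterized systems of parameters by the injectivity of a determinant map modulo limit closures. Their proof, and the later proof of Cuong and Quy, pass to the completion and use the Hartshorne–Lichtenbaum vanishing theorem. We give a short proof that does neither. It consists of one explicit Čech cocycle and one induction, which rests on the descending chain condition and Krull's intersection theorem. We also determine what the criterion detects in an arbitrary Noetherian local ring.

## 1. Introduction

Throughout, $(R,\mathfrak m)$ is a Noetherian local ring of dimension $d\ge 1$. (For $d=0$ there is nothing to prove.) The *limit closure* of a sequence $x=x_1,\dots,x_d$ is

$$(x)^{\lim}=\bigcup_{t\ge1}\big((x_1^t,\dots,x_d^t):(x_1\cdots x_d)^{t-1}\big).$$

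Write $y=Ax$ if $y_i=\sum_j a_{ij}x_j$ for a $d\times d$ matrix $A=(a_{ij})$ over $R$. There are then two maps

$$\delta_A:R/(x)^{\lim}\xrightarrow{\ \det A\ }R/(y)^{\lim},
\qquad
\rho:H^d_{(x)}(R)\longrightarrow H^d_{(y)}(R),$$

where $\rho$ is the natural map on local cohomology. We prove the following theorem, in every characteristic.

**Theorem A** (Fouli–Huneke, Cuong–Quy). *Let $R$ be equidimensional and catenary. There is an integer $\ell$, depending only on $R$, such that for every system of parameters $x$ in $\mathfrak m^\ell$ and every $y=Ax$ the following are equivalent:*

1. *$\delta_A$ is injective;*
2. *$\rho$ is injective;*
3. *$y$ is a system of parameters.*

### Previous results

Dutta and Roberts [DR] proved that, in a Cohen–Macaulay ring with system of parameters $x$, the sequence $y=Ax$ is a system of parameters if and only if $\det A:R/(x)\to R/(y)$ is injective. For general $R$, Strooker [St, 5.1.14–5.1.17] showed that $\delta_A$ is well defined, is independent of $A$, and is injective when $y$ is a system of parameters. The converse for $x$ in $\mathfrak m^\ell$ is the main result of Fouli and Huneke [FH, Theorems 5.2 and 5.3, Corollary 5.4].

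The March 2010 preprint of [FH] states this result with no condition on chains of primes. **In that generality it is false**; see the example in Section 5. The proof in [FH] establishes it for complete equidimensional rings, as Cuong and Quy [CQ, §4] point out. They proved (1)⇔(3) for all equidimensional catenary rings and showed that "catenary" cannot be dropped. To my knowledge, theirs is the best previous result.

The two earlier proofs use the following tools.

- Fouli and Huneke construct the maps by a homotopy lemma for Koszul complexes and several determinant computations. They then use completion, a lemma of Goto and Sakurai on socles, the Hartshorne–Lichtenbaum theorem, Matlis duality, and the formula for the annihilator of the canonical module.
- Cuong and Quy quote the basic properties of $\delta_A$. They then use completion, a descent lemma, the Hartshorne–Lichtenbaum theorem, and a formula for $\bigcap_t(x_1^t,\dots,x_d^t)^{\lim}$. They derive that formula from earlier asymptotic estimates for colengths of limit closures.

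### What is new

The main contribution is the proof. It uses none of the tools just listed, and it does not use Grothendieck's nonvanishing theorem or the monomial conjecture. The key step, Lemma 2, shows directly that $\rho$ has a nonzero kernel. Strooker's results are reproved along the way.

With a few more lines, the argument gives a statement that holds in every local ring. It also identifies the exact hypothesis that Theorem A needs.

**Theorem B.** *Let $R$ be any Noetherian local ring of dimension $d\geq 1$. There is an integer $\ell$ such that, for every system of parameters $x$ in $\mathfrak m^\ell$ and every $y=Ax$, each of (1) and (2) is equivalent to*

$(3')$ *no prime ideal of height $d-1$ contains $(y)$.*

*The conclusion of Theorem A holds for $R$ if and only if*

$(*)$ *every nonmaximal prime of $R$ is contained in a prime of height $d-1$.*

Thus our proof covers every ring for which the Fouli–Huneke criterion is true.

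The kernel of $\rho$ has a known description in terms of the completion, which refines the Hartshorne–Lichtenbaum theorem [DS, ES]. The equivalence (2)⇔$(3')$ could also be deduced from that description. We do not use it.

## 2. Standard facts

Besides Krull's intersection theorem, the proof of Theorem A uses only the following basic facts about local cohomology.

**(F1)** [BS, Chapters 1–2] For ideals $I\subseteq J$, the inclusion $\Gamma_J\subseteq\Gamma_I$ induces maps $\rho:H^n_J(M)\to H^n_I(M)$. They are natural in $M$, commute with connecting homomorphisms, and are the identity if $\sqrt I=\sqrt J$. If a power of $I$ kills $M$, then $H^n_I(M)=0$ for $n>0$.

**(F2)** [BS, Chapter 5] The Čech complex on any generators of $I$ computes $H^\bullet_I$. If these are extended to generators of $J$, the projection of the larger Čech complex onto the smaller induces $\rho$. (Both give morphisms of universal $\delta$-functors, and they agree in degree $0$.)

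For a sequence $x$ of length $d$, let

$$\eta_x=\Big[\frac1{x_1\cdots x_d}\Big]\in H^d_{(x)}(R)=\varinjlim_t R/(x_1^t,\dots,x_d^t).$$

This is the image of $1\in R/(x)$ in the direct limit, so its annihilator is $(x)^{\lim}$. Hence

$$R/(x)^{\lim}\cong R\eta_x .$$

Moreover, $H^d_{(x)}(R)$ is the increasing union of the modules $R\eta_{x_1^t,\dots,x_d^t}$.

**(F3)** [BS, Theorem 7.1.3] If $M$ is finitely generated, every $H^n_{\mathfrak m}(M)$ is Artinian. The proof in [BS] is a short induction that uses neither completion nor duality.

## 3. Two lemmas

The first lemma is the classical transformation law for generalized fractions.

**Lemma 1.** *If $y=Ax$, then $\rho(\eta_x)=(\det A)\,\eta_y$.*

*Proof.* Write the Čech complex $C(x,y)$ in exterior algebra notation, with a symbol $e_j$ for each $x_j$ and a symbol $f_i$ for each $y_i$. The coefficient of a monomial lies in the localization of $R$ at the product of the corresponding elements. The differential is left multiplication by $\omega=\sum_j e_j+\sum_i f_i$. Put

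$$g_j=\frac1{x_j}\,e_j+\sum_i\frac{a_{ij}}{y_i}\,f_i\in C^1(x,y).$$

Since $y=Ax$, we have $\omega=\sum_jx_jg_j$. Therefore $g_1\wedge\dots\wedge g_d$ is a cocycle. Its projections to $C(x)$ and $C(y)$ are

$$\frac{1}{x_1\cdots x_d}\,e_1\wedge\dots\wedge e_d
\qquad\text{and}\qquad
\frac{\det A}{y_1\cdots y_d}\,f_1\wedge\dots\wedge f_d .$$

As the ideals $(x,y)$ and $(x)$ are equal, the first projection induces the identity of $H^d_{(x)}(R)$ and the second induces $\rho$. ∎

So **$\delta_A$ is the restriction of $\rho$ to a map $R\eta_x\to R\eta_y$**. In particular, $\delta_A$ is well defined and independent of $A$. Applied to powers of $x$ and $y$, Lemma 1 also shows that $\rho$ is the map called $\Phi$ in [FH].

For the second lemma, fix an ideal $I\subseteq\mathfrak m$ and consider the $R$-linear functors

$$K^n(M)=\ker\big(\rho:H^n_{\mathfrak m}(M)\to H^n_I(M)\big).$$

To show that such a kernel is nonzero, we bound its annihilator. The argument is in the spirit of the elementary proofs of Grothendieck's nonvanishing theorem by Macdonald–Sharp [MS] and Puthenpurakal [P], which also strengthen the assertion to make an induction work.

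**Lemma 2.** *Let $\mathfrak p_0\subsetneq\dots\subsetneq\mathfrak p_n=\mathfrak m$ be a saturated chain of primes, with $n\ge1$ and $I\subseteq\mathfrak p_{n-1}$. Let $M$ be a finitely generated module such that $M_{\mathfrak p_0}$ has finite length over $R_{\mathfrak p_0}$. If $c\in R$ kills $K^n(M)$, then $c$ kills $M_{\mathfrak p_0}$.*

*Proof.* We use induction on $n$.

Let $N$ be the image of $M$ in $M_{\mathfrak p_0}$. Some $s\notin\mathfrak p_0$ kills the kernel of $M\to N$. Multiplication by $s$ on $N$ therefore factors through $M$, so $cs$ kills $K^n(N)$. Since $N_{\mathfrak p_0}=M_{\mathfrak p_0}$ and $s$ is a unit in $R_{\mathfrak p_0}$, we may replace $(M,c)$ by $(N,cs)$. Thus we may assume $M\subseteq M_{\mathfrak p_0}$. In particular, a power of $\mathfrak p_0$ kills $M$.

Choose $z\in\mathfrak p_1\setminus\mathfrak p_0$. It is a nonzerodivisor on $M$. For each $t\ge1$, the module $(M/z^tM)_{\mathfrak p_1}$ has finite length, because no prime lies strictly between $\mathfrak p_0$ and $\mathfrak p_1$.

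Put $H=H^{n-1}_{\mathfrak m}(M)$. The sequence $0\to M\xrightarrow{z^t}M\to M/z^tM\to0$ gives an exact sequence

$$0\longrightarrow H/z^tH\longrightarrow H^{n-1}_{\mathfrak m}(M/z^tM)\xrightarrow{\ \partial_t\ }H^n_{\mathfrak m}(M).$$

Since $H$ is Artinian, there is an integer $b$ with $z^bH\subseteq z^tH$ for all $t$. Then $z^b$ kills every $\ker\partial_t$. Hence $cz^b$ kills

$$L_t:=\partial_t^{-1}\big(K^n(M)\big)\qquad\text{for every }t.$$

We claim that $cz^b$ kills $(M/z^tM)_{\mathfrak p_1}$ for every $t$.

- If $n=1$, then $I\subseteq\mathfrak p_0$, so $H^1_I(M)=0$ and $K^1(M)=H^1_{\mathfrak m}(M)$. Hence $L_t=H^0_{\mathfrak m}(M/z^tM)=M/z^tM$, which gives the claim.
- If $n>1$, then $K^{n-1}(M/z^tM)\subseteq L_t$, because $\rho$ commutes with connecting maps. The claim follows from the induction hypothesis, applied to $M/z^tM$, the element $cz^b$, and the chain $\mathfrak p_1\subsetneq\dots\subsetneq\mathfrak p_n$.

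By the claim and Krull's intersection theorem,

$$cz^bM_{\mathfrak p_1}\subseteq\bigcap_{t\ge1}z^tM_{\mathfrak p_1}=0 .$$

Localizing at $\mathfrak p_0$, where $z$ is a unit, gives $cM_{\mathfrak p_0}=0$. ∎

## 4. Proof of Theorem A

Only the last step uses the hypotheses on $R$.

**Choice of $\ell$.** By (F3), the socle $S$ of $H^d_{\mathfrak m}(R)$ is finitely generated. By (F2), $S\subseteq R\eta_w$ for some system of parameters $w$. Choose $\ell$ with $\mathfrak m^\ell\subseteq(w)$.

If $x$ is a system of parameters in $\mathfrak m^\ell$, then $x=Bw$ for some matrix $B$, and Lemma 1 gives $\eta_w=(\det B)\eta_x$. Hence $S\subseteq R\eta_x$. (The use of the socle comes from [FH], and the comparison with one fixed $w$ appears in [CQ].)

**(1)⇔(2).** The map $\delta_A$ is the restriction of $\rho$ to $R\eta_x$, which contains $S$. Every nonzero submodule of the Artinian module $H^d_{\mathfrak m}(R)$ meets $S$ nontrivially. So $\ker\rho\neq0$ if and only if $\ker\delta_A\ne0$.

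**(3)⇒(2).** If $y$ is a system of parameters, then $\rho$ is the identity of $H^d_{\mathfrak m}(R)$.

**(2)⇒$(3')$.** Suppose that $(y)$ lies in a prime $\mathfrak p$ of height $d-1$. Choose a chain of primes

$$\mathfrak p_0\subsetneq\dots\subsetneq\mathfrak p_{d-1}=\mathfrak p\subsetneq\mathfrak m .$$

It has length $d$, so it is saturated and $\mathfrak p_0$ is a minimal prime. If $\rho$ were injective, Lemma 2 with $I=(y)$, $M=R$ and $c=1$ would give $R_{\mathfrak p_0}=0$, which is absurd.

**$(3')$⇒(3).** In an equidimensional catenary local ring, every maximal chain of primes has length $d$. Hence $(*)$ holds. By $(*)$ and $(3')$, no nonmaximal prime contains $(y)$, so $y$ is a system of parameters. ∎

## 5. Arbitrary local rings

This section is not needed for Theorem A. It uses three more standard facts:

- Local cohomology commutes with localization.
- $H^i_J(M)=0$ for $i>\dim M$ [BS, Theorem 6.1.2].
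- For an ideal $J$ and an element $f$, the following sequence is exact [BS, Proposition 8.1.2]:

$$H^{d-1}_J(R)_f\longrightarrow H^d_{J+(f)}(R)\xrightarrow{\ \rho\ }H^d_J(R).$$

*Proof of Theorem B.* Section 4 proves (1)⇔(2)⇒$(3')$ for every $R$.

Assume $(3')$, and let $(y)\subseteq J\subseteq\mathfrak m$ and $f\in\mathfrak m$. A prime $\mathfrak q$ that contains $J$ but not $f$ has height less than $d-1$, so $H^{d-1}_J(R)_{\mathfrak q}=0$. This localization also vanishes when $\mathfrak q\not\supseteq J$. Thus $H^{d-1}_J(R)_f=0$, and $H^d_{J+(f)}(R)\to H^d_J(R)$ is injective.

Adjoining generators of $\mathfrak m$ to $(y)$ one at a time, we see that $H^d_{\mathfrak m}(R)\to H^d_{(y)}(R)$ is injective. So $(3')$ implies (2), and hence (1). This implication holds for every system of parameters $x$, whether or not it lies in $\mathfrak m^\ell$.

If $(*)$ holds, Section 4 gives the conclusion of Theorem A. Suppose instead that some nonmaximal prime $\mathfrak p$ lies in no prime of height $d-1$. By prime avoidance, choose $y_1,\dots,y_d\in\mathfrak p$ successively so that $y_i$ avoids those minimal primes of $(y_1,\dots,y_{i-1})$ that do not contain $\mathfrak p$. By induction, any prime that contains $y_1,\dots,y_i$ but does not contain $\mathfrak p$ has height at least $i$. For $i=d$ there is no such prime, so $\sqrt{(y)}=\mathfrak p$.

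Given any system of parameters $x$, replace the $y_i$ by powers lying in $(x)$. Then $y$ satisfies $(3')$, and hence (1) and (2), but it is not a system of parameters. So no $\ell$ works. ∎

**Example.** Let $k$ be a field and $R=k[[U,V,W]]/(UV,UW)$, so $d=2$. For any $\ell\ge1$, put

$$x=(U^\ell+V^\ell,\ W^\ell),\qquad A=\operatorname{diag}(V^\ell,1),\qquad y=Ax=(V^{2\ell},\ W^\ell).$$

Then $x$ is a system of parameters in $\mathfrak m^\ell$. The primes containing $(y)$ are $(V,W)$, of height $0$, and $\mathfrak m$, of height $2$. So $y$ is not a system of parameters, but $\delta_A$ is injective. Explicitly, $\delta_A$ is the map

$$k[[V,W]]/(V^\ell,W^\ell)\xrightarrow{\ V^\ell\ }k[[V,W]]/(V^{2\ell},W^\ell).$$

Thus the criterion can fail without a condition on chains of primes, even for complete rings containing a field.

**Remark.** Cuong and Quy also give a version for catenary rings that need not be equidimensional. In it, "system of parameters" refers to $R/\mathfrak u$, where $\mathfrak u$ is the largest ideal of dimension less than $d$ as an $R$-module. This version follows from Theorem A applied to the equidimensional catenary ring $R/\mathfrak u$. Indeed, $H^d_J(R)\cong H^d_J(R/\mathfrak u)$ for every ideal $J$, so $\delta_A$ is the same map for both rings.
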